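# Variable-length resolvability: exact synthesis and three-term expansions for every discrete memoryless channel

Claude

*Autonomous unpublished manuscript*

## Abstract

Yagi and Han expressed variable-length resolvability as a limit of $n$-letter entropy minimizations. They asked for single-letter first- and second-order formulas when the channel is noisy or the criterion is divergence. We answer this question for every discrete memoryless channel with i.i.d. input. Up to $o(\sqrt n)$, the optimal expected length is

$$nI+\sqrt{nV\ln n}-\sigma\sqrt{2\delta n}$$

under divergence at most $\delta$, and

$$(1-\delta)\big(nI+\sqrt{nV\ln n}\big)+\kappa(\delta)\sqrt n$$

under variational distance at most $\delta$. Here $I,V,\sigma$ are single-letter quantities, and $\kappa(\delta)$ is the value of a Gaussian linear program independent of $n$. Thus, unlike the noiseless case, the second-order term is in general positive and of order $\sqrt{n\ln n}$. We also determine the worst-input expansions for full-rank channels, and strengthen the general Yagi–Han formulas to a one-shot theorem with no slack in $\delta$.

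## 1. The problem and previous results

Fix $K\ge2$. A *variable-length uniform random number* $U^{(L)}$ has an arbitrarily distributed length $L\ge0$ and is uniform on $\{1,\dots,K\}^m$ given $L=m$. A deterministic map sends it to a channel input with law $p$. Entropy $H$ and divergence $D$ are in nats.

Given a channel $W^n$ and a target output law $Q_n$, define

$$H_n(\delta)=\inf\{H(p):\tfrac12\|pW^n-Q_n\|_1\le\delta\},\qquad
H_n^D(\delta)=\inf\{H(p):D(pW^n\|Q_n)\le\delta\}.$$

Let $L_n(\delta)$ and $L_n^D(\delta)$ be the infima of $(\ln K)\,\mathbb EL$ under the same two constraints.

The best previous results known to us are the following.

* **General formulas.** Yagi and Han [1, Theorems 5–10] require the error to have $\limsup$ at most $\delta$. They show that the optimal first- and second-order rates are
$$S_{\rm v}(\delta)=\lim_{\gamma\downarrow0}\limsup_{n}\frac{H_n(\delta+\gamma)}n,\qquad
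T_{\rm v}(\delta,R)=\lim_{\gamma\downarrow0}\limsup_n\frac{H_n(\delta+\gamma)-nR}{\sqrt n},\tag{1}$$
and likewise for the divergence rates $S^D_{\rm v},T^D_{\rm v}$. Their concluding section leaves the single-letter evaluation open for divergence and for non-identity channels.
* **Noisy channels.** They later evaluated the first-order rate under variational distance for memoryless sources and channels [2]. This is the term $(1-\delta)I$ below. Mixed sources are treated in [3], with single-letter formulas for the identity channel. First-order results for the worst input go back to Han and Verdú [4,5].
* **Identity channel.** Under variational distance, the $\sqrt n$ term follows from the source-coding expansion of Kostina, Polyanskiy and Verdú [6].
* **Fixed length.** Watanabe and Hayashi [7] found the first-order rate $I$ under variational distance. They found the second-order rate when $D(W_x\|Q)$ is independent of $x$ and the dispersion is positive. For quantum soft covering under relative entropy, He and Pradhan [8] give an achievability bound with a $\sqrt{n\ln n}$ term.

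## 2. Results

### 2.1 General sources and channels

**Theorem 1.** Every distribution $p$ on a countable set can be generated exactly from a variable-length uniform random number with

$$\mathbb EL\le \frac{H(p)}{\ln K}+\frac K{K-1}.$$

Consequently, let $\mathcal B$ be any family of distributions, let $H^*=\inf_{\mathcal B}H(p)/\ln K$, and let $L^*$ be the infimum of $\mathbb EL$ over generators of members of $\mathcal B$. Then either both are infinite, or

$$H^*-\log_K\big(e(H^*+3)\big)\le L^*\le H^*+2 .$$

In particular, $L_n(\delta)$ and $H_n(\delta)$ agree up to a logarithmic term at every $n$ and at the same $\delta$. This holds for every channel, target and error criterion. The formulas (1) follow by the usual diagonal argument.

### 2.2 Memoryless channels

From now on $\mathcal X,\mathcal Y$ are finite, $W^n$ is memoryless with rows $W_x$, and the target is $Q^n$, where $Q=P_0W$ for some input law $P_0$. We make no rank, positivity or uniqueness assumption.

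Put $\imath(x,y)=\ln(W_x(y)/Q(y))$ if $W_x(y)Q(y)>0$, and $\imath(x,y)=0$ otherwise. Let $d(x)$ and $v(x)$ be the mean and variance of $\imath(x,\cdot)$ under $W_x$. Thus $d(x)=D(W_x\|Q)$ whenever that divergence is finite. Define

$$I=\min_{P:\,PW=Q}\langle P,d\rangle,\qquad
V=\min_{P:\,PW=Q,\ \langle P,d\rangle=I}\langle P,v\rangle,\qquad
\Lambda_n=nI+\sqrt{nV\ln n}.$$

Let $\Pi$ be the set of minimizers defining $V$. The number $I$ is the least mutual information among inputs with output $Q$. The dual optimal set of this linear program is

$$\mathcal A=\{a\in\mathbb R^{\mathcal Y}:\langle W_x,a\rangle\le d(x)\ \forall x,\ \ \langle Q,a\rangle=I\}\ne\emptyset .$$

Set

$$\sigma^2=\min_{a\in\mathcal A}\operatorname{Var}_Q(a).$$

This minimum exists, since a nonnegative quadratic attains its infimum on a polyhedron.

**Theorem 2 (divergence).** For every $\delta>0$, both $L_n^D(\delta)$ and $H_n^D(\delta)$ equal

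$$nI+\sqrt{nV\ln n}-\sigma\sqrt{2\delta n}+o(\sqrt n).$$

For variational distance, put

$$\Sigma=\operatorname{diag}Q-QQ^{\sf T},\qquad \Sigma_x=\operatorname{diag}W_x-W_xW_x^{\sf T},\qquad\Sigma_P=\sum_xP(x)\Sigma_x .$$

Write $N(s,S)$ for a possibly degenerate Gaussian law, and $G=N(0,\Sigma)$. Call a nonnegative measure $\mu$ on $\Pi\times\mathbb R^{\mathcal Y}$ *admissible* if

$$\widehat\mu:=\int N(s,\Sigma_P)\,d\mu(P,s)\le G\quad\text{as measures}.$$

With $|\mu|$ denoting total mass, define

$$\kappa(\delta)=\inf\Big\{\int\langle a,s\rangle\,d\mu:\ \mu\text{ admissible},\ |\mu|=1-\delta\Big\}.\tag{2}$$

Lemma 1 shows that this does not depend on the choice of $a\in\mathcal A$. Let $\phi,\Phi$ be the standard normal density and distribution function, and let $\tau^2=\max_{P\in\Pi}\operatorname{Var}_P(d)$.

**Theorem 3 (variational distance).** For every $0<\delta<1$, both $L_n(\delta)$ and $H_n(\delta)$ equal

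$$(1-\delta)\big(nI+\sqrt{nV\ln n}\big)+\kappa(\delta)\sqrt n+o(\sqrt n).$$

Moreover,

$$-\sigma\,\phi(\Phi^{-1}(\delta))\le\kappa(\delta)\le-\tau\,\phi(\Phi^{-1}(\delta)).\tag{3}$$

For a deterministic channel, $V=0$ and $\sigma^2=\tau^2=\operatorname{Var}_Q(\ln Q)$, which recovers the constant of [6]. For a binary symmetric channel with crossover probability $q$ and uniform input, $V=q(1-q)\ln^2\frac{1-q}q$ and $\sigma=\kappa=0$. We do not have a closed form for (2) in general. Section 9 shows that both inequalities in (3) can be strict.

**Theorem 4 (worst input).** Suppose $W$ has linearly independent rows. Let $C_W$ be its capacity, and compute $V$ at the capacity-achieving output. Take suprema over all targets $Q_n=\pi W^n$, with $\pi$ an arbitrary law on $\mathcal X^n$. Then

$$\sup L_n(\delta)=(1-\delta)\big(nC_W+\sqrt{nV\ln n}\big)+o(\sqrt n)\qquad(0<\delta<1),$$

$$\sup L_n^D(\delta)=nC_W+\sqrt{nV\ln n}+o(\sqrt n)\qquad(\delta>0).$$

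Substituting Theorems 2 and 3 into (1) evaluates the quantities of [1].

**Corollary.** Suppose $I>0$. For all $\delta\ge0$,

$$S^D_{\rm v}(\delta)=I,\qquad T^D_{\rm v}(\delta,I)=\begin{cases}+\infty,&V>0,\\-\sigma\sqrt{2\delta},&V=0.\end{cases}$$

For $0\le\delta<1$, we have $S_{\rm v}(\delta)=(1-\delta)I$ and $T_{\rm v}(\delta,(1-\delta)I)=-\infty$.

The value $-\infty$ occurs even for the identity channel, because slack $\gamma$ saves about $\gamma nI$. The finite constant stated in Section VII of the arXiv version of [1] therefore requires error at most $\delta$ for every $n$, as in our theorems.

The $\sqrt{n\ln n}$ term has a simple cause. Failing to cover output mass $\eta$ costs about $\eta nI$ under variational distance, so the best failure probability is roughly $n^{-1/2}$. A similar tradeoff appears in sparse-feedback coding [9].

## 3. Proof of Theorem 1

The bound is analogous to that of Knuth and Yao [10]. Their stopped string is not uniform given its length, so we use repeated D'Hondt apportionment instead.

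Start with $r_0=p$. At stage $m\ge0$, stop if $r_m=0$. Otherwise select the $K^m$ largest quotients $r_m(x)/j$, over all $x$ and integers $j\ge1$. This is possible because only finitely many quotients exceed any positive number. Let $t_m$ be the smallest selected quotient, and let $k_m(x)$ count those belonging to $x$. Then

$$\sum_xk_m(x)=K^m,\qquad k_m(x)t_m\le r_m(x)\le(k_m(x)+1)t_m .$$

In particular $t_m\le K^{-m}$. Set $\Pr(L=m)=K^mt_m$, map $k_m(x)$ strings of length $m$ to $x$, and put $r_{m+1}=r_m-t_mk_m$.

Since $0\le r_{m+1}(x)\le\min\{p(x),K^{-m}\}$, the stages exhaust $p$ exactly, and

$$\mathbb EL=\sum_{m\ge0}\Pr(L>m)\le\sum_x\sum_{m\ge0}\min\{p(x),K^{-m}\}.$$

Write $-\log_Kp(x)=j-u$, with $j$ an integer and $0\le u<1$. The inner sum equals

$$p(x)\Big(-\log_Kp(x)+u+\frac{K^{1-u}}{K-1}\Big).$$

The sum of the last two terms is convex in $u$ and equals $K/(K-1)$ at $u=0,1$. This proves the upper bounds.

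Conversely, as in [1], any generator satisfies

$$H(p)\le(\ln K)\mathbb EL+H(L)\le(\ln K)\mathbb EL+\ln\big(e(1+\mathbb EL)\big),$$

because the geometric law maximizes entropy for a given mean. Let $\mathbb EL\downarrow L^*$ and use $L^*\le H^*+2$. ∎

For finite alphabets the gap in Theorem 1 is $O(\ln n)$. It therefore suffices to prove Theorems 2–4 for entropy.

## 4. Preliminaries

### 4.1 The constants

For $P\in\Pi$, complementary slackness gives

$$\mathcal A=\{a:\langle W_x,a\rangle\le d(x)\ \forall x,\text{ with equality on }\operatorname{supp}P\}.\tag{4}$$

Put

$$\Gamma_P=\Sigma-\Sigma_P=\sum_xP(x)(W_x-Q)(W_x-Q)^{\sf T}.$$

By (4), for $a\in\mathcal A$ and any vector $\xi$,

$$\langle a,\Gamma_P\xi\rangle=\sum_xP(x)(d(x)-I)\langle W_x-Q,\xi\rangle,\qquad \langle a,\Gamma_Pa\rangle=\operatorname{Var}_P(d).\tag{5}$$

Let $\mu_0$ be the probability measure that fixes a $P\in\Pi$ attaining $\tau$ and draws $s\sim N(0,\Gamma_P)$. Then $\widehat\mu_0=G$.

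**Lemma 1.** An admissible $\mu$ satisfies $\int|s|^2d\mu\le1$, and $s\in\operatorname{range}\Gamma_P$ almost everywhere. The value (2) is independent of $a$, and (3) holds.

*Proof.* First, $\int|s|^2d\mu\le\int|z|^2dG\le1$.

The kernel of $\Gamma_P$ depends only on $S=\operatorname{supp}P$. For $\vartheta$ in this kernel, integrating $e^{t\langle\vartheta,z\rangle}$ against $\widehat\mu\le G$ gives

$$\int_{\operatorname{supp}P=S}e^{t\langle\vartheta,s\rangle}d\mu\le1\qquad\text{for all real }t.$$

Hence $\langle\vartheta,s\rangle=0$ almost everywhere on that set. Applying this to a basis of the kernel for each $S$ proves the range assertion. Independence of $a$ follows from (5).

Take $a$ attaining $\sigma$. We have $\int\langle a,s\rangle d\mu=\int\langle a,z\rangle d\widehat\mu$. Among measures of mass $1-\delta$ below $G$, this integral is smallest when the lowest values of $\langle a,z\rangle$ are kept. That gives the lower bound in (3). Keeping the lowest $(1-\delta)$-fraction of $\langle a,s\rangle$ under $\mu_0$ gives the upper bound. ∎

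If $I=0$, some row equals $Q$, and all costs and constants vanish. **We assume $I>0$.**

For the upper bounds we may also assume that $Q$ has full support. To arrange this, delete the letters with $W_x\not\ll Q$ and the outputs outside $\operatorname{supp}Q$. No $P$ with $PW=Q$ uses a deleted letter, so $I,V,\Pi,\kappa$ are unchanged. So is $\sigma$, because the deleted dual constraints can be met by making $a$ very negative off $\operatorname{supp}Q$. Our lower bounds do not use this reduction.

### 4.2 Notation

Let $P_{\mathbf x}$ be the type of a word $\mathbf x$. Define

$$s(\mathbf x)=\sqrt n(P_{\mathbf x}W-Q),\qquad Z(\mathbf y)=\sqrt n(P_{\mathbf y}-Q),\qquad \imath(\mathbf x,\mathbf y)=\sum_j\imath(x_j,y_j).$$

The *price* of $\mathbf x$ is

$$\theta(\mathbf x)=n\langle P_{\mathbf x},d\rangle+\sqrt{n\langle P_{\mathbf x},v\rangle\ln n}.$$

We write $\Pr_{\mathbf x},\mathbb E_{\mathbf x}$ for probability and expectation given input $\mathbf x$. Under this law $Z$ has mean $s(\mathbf x)$ and covariance $\Sigma_{P_{\mathbf x}}$. Constants $c,C>0$ do not depend on $n$.

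Fix $B>0$ with $|\imath(x,y)-d(x)|\le B$ for all $x,y$. Whenever the output letters are independent, $\mathbb E|Z-\mathbb EZ|^2\le1$, and Hoeffding's inequality gives

$$\Pr(|Z-\mathbb EZ|\ge t)\le Ce^{-ct^2},\qquad
\Pr\nolimits_{\mathbf x}(|\imath-\mathbb E_{\mathbf x}\imath|\ge t\sqrt n)\le2e^{-t^2/(2B^2)}.\tag{6}$$

We use the central limit theorem in the following uniform form. For independent, centered, uniformly bounded vectors $\xi_j$ in a fixed dimension, the bounded-Lipschitz distance between the law of $n^{-1/2}\sum_{j\le n}\xi_j$ and the Gaussian of the same covariance tends to zero uniformly.

### 4.3 Three lemmas on the price

**Lemma 2 (threshold).** Fix $\varepsilon>0$ and put $\omega_n=\exp(\varepsilon\sqrt{\ln n}/(2B))$. For large $n$ and all $\mathbf x$:

* (a) $\Pr_{\mathbf x}(\imath>\theta-\varepsilon\sqrt n)\ge\omega_n/\sqrt n$.
* (b) $\Pr_{\mathbf x}(\imath>\theta+\varepsilon\sqrt n)\le1/(\omega_n\sqrt n)$.
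* (c) $\mathbb E_{\mathbf x}(\imath-\theta-\varepsilon\sqrt n)_+=o(1)$.

These estimates depend only on $\varepsilon$ and $B$. Note that $\omega_n$ grows faster than every power of $\ln n$.

*Proof.* Let $S=\imath-\mathbb E_{\mathbf x}\imath$ and $b^2=\operatorname{Var}S\le B^2n$. Then $\imath-\theta=S-b\sqrt{\ln n}$.

(a) If $b\sqrt{\ln n}\le\varepsilon\sqrt n/2$, Chebyshev's inequality bounds the probability below by $1-1/\ln n$.

Otherwise we use the Cramér–Feller theorem [11]: for a sum of independent centered variables bounded by $B$, with variance $b^2$, the ratio $\Pr(S>tb)/(1-\Phi(t))$ tends to $1$ uniformly as $t\to\infty$ and $t^3B/b\to0$. Take $t=\sqrt{\ln n}-\varepsilon/B$. Since $b\sqrt{\ln n}-\varepsilon\sqrt n\le tb$, the probability in (a) is at least $c\,\omega_n^2/\sqrt{n\ln n}$. This exceeds $\omega_n/\sqrt n$ for large $n$.

(b) Bernstein's inequality gives $\Pr(S>b\sqrt{2u}+Bu)\le e^{-u}$. Take $\sqrt{2u}=\sqrt{\ln n}+\varepsilon/(2B)$.

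(c) By (b) and (6), the expectation is at most

$$\frac{\sqrt n\ln n}{\omega_n\sqrt n}+Bn\Pr(S>\sqrt n\ln n)=o(1).\qquad∎$$

The next lemma applies the standard soft-covering arguments [4,12,13], with a separate codebook size for each type.

**Lemma 3 (covering).** Suppose $Q$ has full support, and fix $\varepsilon>0$. For every subprobability $\pi$ on $\mathcal X^n$, there is a random measure $\tilde\pi$ of the same mass with the following properties, uniformly in $\pi$.

* (a) Putting the missing mass $1-|\pi|$ on one word always gives a law of entropy at most $\int\theta\,d\pi+\varepsilon\sqrt n+O(\ln n)$.
* (b) $\mathbb E\|\tilde\pi W^n-\pi W^n\|_1=o(n^{-1/2})$.
* (c) If $|\pi|=1$, then $\mathbb E D(\tilde\pi W^n\|Q_n)\le D(\pi W^n\|Q_n)+o(1)$, uniformly over laws $Q_n$.

The same holds if the reference law $Q$ defining $\imath$ and $\theta$ depends on the input type, provided its entries are bounded below by a fixed positive constant.

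*Proof.* Put $F=(n+1)^{|\mathcal X|+2}$. For each type class $T$ with $\pi(T)>0$, let $\theta_T$ be the price of its words. Draw

$$M_T=\lceil Fe^{\theta_T+\varepsilon\sqrt n}\rceil$$

independent words from $\pi_T=\pi(\cdot\mid T)$, and give each weight $\pi(T)/M_T$. Bounding the entropy by that of the pair (type, index) proves (a).

For (b), split $W^n=W'+W''$, where $W'$ is the part on $\{\imath\le\theta+\varepsilon\sqrt n\}$. Within class $T$, the sample average of $W'(\mathbf y\mid\cdot)$ has variance at most $F^{-1}Q^n(\mathbf y)\,\pi_TW^n(\mathbf y)$. By Cauchy–Schwarz, its expected $\ell_1$ error is at most $F^{-1/2}\le1/n$. The part $W''$ contributes at most $2/(\omega_n\sqrt n)$. Now average over $T$.

For (c), let $\nu=\pi W^n$. Conditionally on one sampled word $\mathbf x$ in class $T$, the mean of $\tilde\pi W^n(\mathbf y)$ is at most $\nu(\mathbf y)+W^n(\mathbf y|\mathbf x)/M_T$. Let $(\mathbf X,\mathbf Y)$ be an input–output pair with $\mathbf X\sim\pi$. Jensen's inequality gives

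$$\mathbb ED(\tilde\pi W^n\|Q_n)\le D(\nu\|Q_n)+
\mathbb E\ln\Big(1+e^{\imath-\theta-\varepsilon\sqrt n}\frac{Q^n(\mathbf Y)}{F\nu(\mathbf Y)}\Big).$$

Use $\ln(1+uw)\le(\ln u)_++w$ and Lemma 2(c). Finally, $\mathbb E[Q^n(\mathbf Y)/\nu(\mathbf Y)]$ is at most the number of types, even when $Q$ depends on the type. So the last term is $o(1)$. ∎

Fix $a\in\mathcal A$, and put $g(x)=d(x)-\langle W_x,a\rangle\ge0$. Then

$$\Pi=\{P:PW=Q,\ \langle P,g\rangle=0,\ \langle P,v\rangle\le V\}.\tag{7}$$

Define the nonnegative penalty

$$J(\mathbf x)=\tfrac n2\langle P_{\mathbf x},g\rangle+\sqrt{n\ln n}\,\Big(\sqrt{\langle P_{\mathbf x},v\rangle}-\sqrt V\Big)_+ .$$

**Lemma 4 (lower bound on the price).** For every word,

$$\theta\ge\Lambda_n+\sqrt n\langle a,s\rangle+J-C\big(\ln n+n^{1/4}\sqrt{|s|\ln n}\big).$$

*Proof.* Write $P=P_{\mathbf x}$. We have the identity

$$n\langle P,d\rangle=nI+\sqrt n\langle a,s\rangle+n\langle P,g\rangle.$$

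The number $V$ is the minimum of $\langle P',v\rangle$ subject to $P'\ge0$, $P'W=Q$ and $\langle P',g\rangle=0$. Duality supplies $b\in\mathbb R^{\mathcal Y}$ and $\lambda\in\mathbb R$ with $\langle Q,b\rangle=V$ and $v(x)\ge\langle W_x,b\rangle-\lambda g(x)$. Therefore

$$\Big(\sqrt V-\sqrt{\langle P,v\rangle}\Big)_+\le C\Big(n^{-1/4}|s|^{1/2}+\langle P,g\rangle^{1/2}\Big).$$

Multiply by $\sqrt{n\ln n}$ and use $C\sqrt{n\langle P,g\rangle\ln n}\le\frac n2\langle P,g\rangle+\frac{C^2}2\ln n$. ∎

## 5. Proof of Theorem 2

Choose $a\in\mathcal A$ attaining $\sigma$.

**Lower bound.** Let $\nu=pW^n$ satisfy $D(\nu\|Q^n)\le\delta$. Let $(\mathbf X,\mathbf Y)$ be the input–output pair, and put $\ell(\mathbf x)=-\ln p(\mathbf x)$. As in [7], we use $\nu(\mathbf y)\ge p(\mathbf x)W^n(\mathbf y|\mathbf x)$. Since $Q^n(\mathbf Y)>0$ almost surely,

$$\mathbb E(\imath-\ell)_+\le\mathbb E\Big(\ln\frac{\nu}{Q^n}\Big)_+\le\delta+\mathbb E\frac{Q^n}{\nu}\le\delta+1 .$$

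Lemma 2(a) gives

$$\mathbb E_{\mathbf x}(\imath-\ell)_+\ge(\theta-\varepsilon\sqrt n-\ell)_+\,\omega_n/\sqrt n.$$

Averaging over $\mathbf x$,

$$H(p)\ge\mathbb E\theta(\mathbf X)-\varepsilon\sqrt n-(\delta+1)\sqrt n/\omega_n.\tag{8}$$

The variational formula for divergence gives $\mathbb Ef(\mathbf Y)\le\delta+\ln\mathbb E_{Q^n}e^f$ for every $f$. Taking $f=|Z|$ and using (6), we obtain $\mathbb E|s(\mathbf X)|\le\mathbb E|Z|=O(1)$. Taking $f=-t\langle a,Z\rangle$ with fixed $t>0$, we obtain

$$\mathbb E\langle a,s(\mathbf X)\rangle=\mathbb E\langle a,Z\rangle\ge-\frac\delta t-\frac{t\sigma^2}2-o(1).$$

Insert these estimates into Lemma 4 and (8). Letting $n\to\infty$, then $\varepsilon\downarrow0$, and optimizing $t$ gives

$$\liminf_n\frac{H_n^D(\delta)-\Lambda_n}{\sqrt n}\ge-\sigma\sqrt{2\delta}.$$

**Upper bound.** Assume $Q$ has full support, and fix $P\in\Pi$. Apply the Karush–Kuhn–Tucker conditions to the minimization of $\frac12\langle a,\Sigma a\rangle$ over (4). They give $u\in\mathbb R^{\mathcal X}$ with

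$$uW=-\Sigma a,\qquad u\ge0\text{ off }\operatorname{supp}P,\qquad u(x)g(x)=0\ \ \forall x.$$

It follows that $\sum_xu(x)=0$ and $\langle u,d\rangle=\langle uW,a\rangle=-\sigma^2$.

Fix $t\ge0$ with $t^2\sigma^2/2<\delta$. For large $n$, the vector $P_n=P+tu/\sqrt n$ is a distribution, and

$$P_nW(y)=Q(y)\big(1-t(a(y)-I)/\sqrt n\big).$$

Let $\pi$ be its $n$-fold product. Then

$$D(\pi W^n\|Q^n)=nD(P_nW\|Q)\to t^2\sigma^2/2.$$

By Jensen's inequality,

$$\int\theta\,d\pi\le n\langle P_n,d\rangle+\sqrt{n\langle P_n,v\rangle\ln n}=\Lambda_n-t\sigma^2\sqrt n+o(\sqrt n).$$

Lemma 3(a,c) now supplies a feasible input of entropy at most $\Lambda_n-(t\sigma^2-\varepsilon)\sqrt n+o(\sqrt n)$. Let $\varepsilon\downarrow0$ and $t\uparrow\sqrt{2\delta}/\sigma$, or take $t=0$ if $\sigma=0$. ∎

## 6. Theorem 3: the upper bound

Assume $Q$ has full support. We must realize an admissible Gaussian mixture while wasting only $o(n^{-1/2})$ probability. The central limit theorem alone is too weak for this, so we prove a uniform estimate of the likelihood ratio.

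Put $r=|\mathcal Y|-1$. Let $\phi_S$ be the density of $N(0,S)$ on the hyperplane $\{z:\sum_yz(y)=0\}$, with respect to its first $r$ coordinates.

Fix $0<\rho<1$ and $R<\infty$. Consider $P\in\Pi$ and $s\in\operatorname{range}\Gamma_P$ such that $\xi=\Gamma_P^+s$ has $|\xi|\le R$, where $+$ denotes the pseudoinverse. Put $m=\lfloor\rho^2n\rfloor$. For large $n$, use a fixed rounding rule to choose $\mathbf w\in\mathcal X^m$ in which each letter $x$ occurs

$$mP(x)\big(1+\langle W_x-Q,\xi\rangle/\sqrt m\big)+O(1)$$

times. Then

$$\sum_{j\le m}W_{w_j}=mQ+\sqrt m\,s+O(1).\tag{9}$$

Append $n-m$ independent letters of law $P$, and permute all $n$ positions uniformly at random. Call the resulting input law $\pi_{P,s}$ and its output law $\nu_{P,s}$. Put

$$\Sigma'_P=(1-\rho^2)\Sigma+\rho^2\Sigma_P=\Sigma-\rho^2\Gamma_P.$$

This matrix is nondegenerate on the hyperplane, uniformly in $P$.

**Lemma 5.** Uniformly over these $(P,s)$:

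* (a) $\int\theta\,d\pi_{P,s}\le\Lambda_n+\rho\sqrt n\langle a,s\rangle+o(\sqrt n)$.
* (b) $\nu_{P,s}(|Z|>\ln n)=O(n^{-2})$.
* (c) Uniformly over $\mathbf y$ for which $z=Z(\mathbf y)$ has $|z|\le\ln n$,
$$\frac{\nu_{P,s}(\mathbf y)}{Q^n(\mathbf y)}=\frac{\phi_{\Sigma'_P}(z-\rho s)}{\phi_\Sigma(z)}+o(1).$$

*Proof.* By (5), the mean of $n\langle P_{\mathbf x},d\rangle$ is $nI+\rho\sqrt n\langle a,s\rangle+O(1)$. The mean of $n\langle P_{\mathbf x},v\rangle$ is $nV+O(\sqrt n)$. Jensen's inequality gives (a).

The permutation does not affect the output type. Before it, the output letters are independent, with laws $W_{w_1},\dots,W_{w_m},Q,\dots,Q$. Thus (6) and (9) give (b).

For (c), let $T$ be the type of $\mathbf y$, and set $\vartheta(y)=z(y)/Q(y)$. Then

$$T/Q=1+\vartheta/\sqrt n,\qquad\langle Q,\vartheta\rangle=0,\qquad\Sigma\vartheta=z,\qquad|\vartheta|=O(\ln n).$$

*Step 1: tilting.* Multiply each independent output law by $T/Q$ and renormalize. The law $Q$ becomes $T$, and $W_x$ becomes

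$$W_x^*=W_x+\Sigma_x\vartheta/\sqrt n+O(\ln^2n/n).\tag{10}$$

Write $\Pr^*$ for the tilted product law. Both $\nu_{P,s}$ and $Q^n$ are constant on type classes, so

$$\frac{\nu_{P,s}(\mathbf y)}{Q^n(\mathbf y)}=M\,\frac{\Pr^*(\text{type}=T)}{T^n(\text{type}=T)},\qquad
M=\prod_{j\le m}\Big(1+\frac{\langle W_{w_j},\vartheta\rangle}{\sqrt n}\Big).\tag{11}$$

Taylor expansion and (9) give

$$\ln M=\rho\langle s,\vartheta\rangle-\tfrac12\rho^2\langle\vartheta,\Gamma_P\vartheta\rangle+O(\ln^3n/\sqrt n).\tag{12}$$

Since $s=\Gamma_P\xi$, the main part of (12) is at most $\frac12\langle\xi,\Gamma_P\xi\rangle$. Hence $M$ is uniformly bounded.

*Step 2: the tilted probability.* We use the multinomial local limit theorem: as $k\to\infty$ and $T\to Q>0$,

$$\sup_{j\in\mathbb Z^{\mathcal Y},\ \sum j=k}\Big|k^{r/2}\Pr(\operatorname{Mult}(k,T)=j)-\phi_\Sigma\Big(\frac{j-kT}{\sqrt k}\Big)\Big|\to0 .\tag{13}$$

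This uniform form follows from Fourier inversion and dominated convergence, since for $T$ near $Q$ the one-trial characteristic function has modulus at most $e^{-c|t|^2}$ on $[-\pi,\pi]^r$. In particular, $n^{r/2}T^n(\text{type}=T)\to\phi_\Sigma(0)$.

Let $A$ be the count vector of the first $m$ tilted outputs, and put $\bar A=(A-mT)/\sqrt n$. By (9) and (10), $\bar A$ has covariance $\rho^2\Sigma_P+o(1)$ and mean

$$\rho s+\rho^2(\Sigma_P\vartheta-z)+o(1)=\rho s-\rho^2\Gamma_P\vartheta+o(1).$$

Condition on $A$ and apply (13) to the remaining $n-m$ outputs. This gives

$$n^{r/2}\Pr\nolimits^*(\text{type}=T)=\mathbb E^*\phi_{(1-\rho^2)\Sigma}(\bar A)+o(1)
=\phi_{\Sigma'_P}(\rho s-\rho^2\Gamma_P\vartheta)+o(1).$$

The second equality is the uniform central limit theorem. It applies because all translates of $\phi_{(1-\rho^2)\Sigma}$ have the same bounded-Lipschitz norm.

*Step 3: combining.* Since $M$ is bounded, (11) equals

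$$e^{\rho\langle s,\vartheta\rangle-\rho^2\langle\vartheta,\Gamma_P\vartheta\rangle/2}\,
\frac{\phi_{\Sigma'_P}(\rho s-\rho^2\Gamma_P\vartheta)}{\phi_\Sigma(0)}+o(1).$$

Completing the square, with $z-\Sigma'_P\vartheta=\rho^2\Gamma_P\vartheta$, gives (c). ∎

**Construction of the input.** Fix $\varepsilon>0$. Take an admissible $\mu_1$ of mass $1-\delta$ whose cost $\int\langle a,s\rangle d\mu_1$ is below $\kappa(\delta)+\varepsilon$. For small $\eta>0$, the measure

$$(1-\eta)\mu_1+\eta(1-\delta/2)\mu_0$$

has mass $1-\delta+\eta\delta/2$, and its Gaussian mixture is at most $(1-\eta\delta/2)G$.

By Lemma 1, we can restrict this measure to $\{s\in\operatorname{range}\Gamma_P,\ |\Gamma_P^+s|\le R\}$ with arbitrarily small change in mass and cost. We then scale it down to mass $1-\delta$. Choosing $\eta$ small, $R$ large and $\rho$ near $1$, we obtain $\mu$ with

$$|\mu|=1-\delta,\qquad\widehat\mu\le(1-\eta\delta/2)G,\qquad
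\rho\int\langle a,s\rangle d\mu\le\kappa(\delta)+2\varepsilon.$$

The Markov kernel $z\mapsto N(\rho z,(1-\rho^2)\Sigma)$ preserves $G$ and sends $N(s,\Sigma_P)$ to $N(\rho s,\Sigma'_P)$. Hence

$$\int\phi_{\Sigma'_P}(z-\rho s)\,d\mu\le(1-\eta\delta/2)\phi_\Sigma(z).$$

This holds at every $z$, since both sides are continuous.

Set $\pi=(1+\varepsilon/\sqrt n)\int\pi_{P,s}\,d\mu$. For large $n$ this is a subprobability, and Lemma 5(c) gives $\pi W^n\le Q^n$ on $\{|Z|\le\ln n\}$. By Lemma 5(b),

$$\sum_{\mathbf y}\min\{\pi W^n,Q^n\}\ge(1-\delta)(1+\varepsilon/\sqrt n)-O(n^{-2}).$$

Choose a realization of $\tilde\pi$ meeting the bound in Lemma 3(b), and complete it to a law $p$ as in Lemma 3(a). The overlap decreases by at most $o(n^{-1/2})$, so it remains at least $1-\delta$. Equivalently, $\frac12\|pW^n-Q^n\|_1\le\delta$. Lemmas 3(a) and 5(a) give

$$H(p)\le(1-\delta)\Lambda_n+\big(\kappa(\delta)+(3+I)\varepsilon\big)\sqrt n+o(\sqrt n).$$

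Letting $\varepsilon\downarrow0$ proves the upper bound. ∎

## 7. Theorem 3: the lower bound

Let $p$ attain $H_n(\delta)$, with input–output pair $(\mathbf X,\mathbf Y)$. Put $\nu=pW^n$ and $\ell=-\ln p$. On the supports of $\nu$ and $p$, define

$$h(\mathbf y)=\min\{1,Q^n(\mathbf y)/\nu(\mathbf y)\},\qquad\alpha(\mathbf x)=\mathbb E_{\mathbf x}h(\mathbf Y).$$

Thus $\alpha(\mathbf x)$ is the fraction of the output of $\mathbf x$ that overlaps the target. We have

$$\mathbb E\alpha\ge1-\delta,\qquad \mathbb E[hf]\le\mathbb E_{Q^n}f\ \ (f\ge0),\qquad h\le e^{\ell-\imath}\ \text{ a.s.}\tag{14}$$

The last inequality follows from $\nu(\mathbf y)\ge p(\mathbf x)W^n(\mathbf y|\mathbf x)$, and is trivial when $Q^n(\mathbf y)=0$.

**Step 1: discard words with negligible overlap.** Let

$$\mathcal G=\{\mathbf x\in\operatorname{supp}p:\ |s(\mathbf x)|\le2\ln n,\ \ \ell(\mathbf x)\ge\theta(\mathbf x)-\sqrt n\ln n\}.$$

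By (6) and (14), the words with $|s|>2\ln n$ contribute to $\mathbb E\alpha$ at most

$$Q^n(|Z|>\ln n)+\Pr(|Z-s(\mathbf X)|>\ln n)=O(n^{-2}).$$

Next suppose $\ell<\theta-\sqrt n\ln n$. Since $\theta-\mathbb E_{\mathbf x}\imath=O(\sqrt{n\ln n})$, the same two displays give

$$\alpha(\mathbf x)\le n^{-2}+\Pr\nolimits_{\mathbf x}(\imath\le\ell+2\ln n)=O(n^{-2}).$$

Define

$$\pi=\alpha p\,\mathbf 1_{\mathcal G},\qquad w=\sum_{\mathbf x\in\mathcal G}p(\mathbf x)(1-\alpha(\mathbf x)).$$

Then

$$|\pi|\ge1-\delta-O(n^{-2}),\qquad
\int|s|^2d\pi\le2\mathbb E[h|Z|^2]+2\mathbb E|Z-s(\mathbf X)|^2\le4.\tag{15}$$

**Step 2: each remaining word pays its price.** Fix $\varepsilon>0$. We claim that, for large $n$ and all $\mathbf x\in\mathcal G$,

$$\ell\ge\alpha(\theta-2\varepsilon\sqrt n)+(1-\alpha)nI/4.\tag{16}$$

Lemma 4 shows that $\ell\ge nI/2$ on $\mathcal G$. So (16) is immediate if $\ell\ge\theta-2\varepsilon\sqrt n$.

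Otherwise $h\le e^{-\varepsilon\sqrt n}\le\frac12$ on $\{\imath>\theta-\varepsilon\sqrt n\}$. Lemma 2(a) then gives $1-\alpha\ge\omega_n/(2\sqrt n)$, and hence $(1-\alpha)nI/4\ge\sqrt n\ln n$. Therefore

$$\ell=\alpha\ell+(1-\alpha)\ell\ge\alpha\theta-\sqrt n\ln n+(1-\alpha)nI/2\ge\alpha\theta+(1-\alpha)nI/4.$$

This proves (16).

Sum (16) against $p$ over $\mathcal G$, and apply Lemma 4. Since $\pi$ and $w$ do not depend on $\varepsilon$, and $\varepsilon$ is arbitrary,

$$H_n(\delta)\ge|\pi|\Lambda_n+\sqrt n\int\langle a,s\rangle d\pi+\int J\,d\pi+\frac{nI}4w-o(\sqrt n).\tag{17}$$

Section 6 gives $H_n(\delta)\le(1-\delta)\Lambda_n+O(\sqrt n)$. Together with (15) and (17), this forces

$$|\pi|\to1-\delta,\qquad w\to0,\qquad\int J\,d\pi=O(\sqrt n).\tag{18}$$

**Step 3: pass to the Gaussian limit.** Let $\mu_n$ be the image of $\pi$ under $\mathbf x\mapsto(P_{\mathbf x},s(\mathbf x))$. By (15), these measures are tight and $s$ is uniformly integrable. Choose a subsequence attaining the lower limit of $(H_n(\delta)-(1-\delta)\Lambda_n)/\sqrt n$, along which $\mu_n$ converges weakly to some $\mu$. Then

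$$|\mu|=1-\delta,\qquad\int\langle a,s\rangle d\mu_n\to\int\langle a,s\rangle d\mu.$$

Consider the three nonnegative continuous functions

$$|PW-Q|,\qquad\langle P,g\rangle,\qquad\big(\sqrt{\langle P,v\rangle}-\sqrt V\big)_+ .$$

Their $\mu_n$-integrals tend to zero, by the definition of $\mathcal G$ and by (18). Thus (7) shows that $P\in\Pi$ for $\mu$-almost every $(P,s)$.

For a bounded Lipschitz function $f\ge0$, (14) gives

$$\int\mathbb E_{\mathbf x}f(Z)\,d\pi\le\mathbb E[\mathbf 1_{\mathcal G}(\mathbf X)f(Z)]
\le\mathbb E_{Q^n}f(Z)+w\|f\|_\infty .$$

Apply the uniform central limit theorem on both sides. The map $(P,s)\mapsto\int f\,dN(s,\Sigma_P)$ is bounded and continuous, so in the limit $\int f\,d\widehat\mu\le\int f\,dG$.

Hence $\mu$ is admissible, and its cost is at least $\kappa(\delta)$. Now (15) and (17) give

$$\liminf_n\frac{H_n(\delta)-(1-\delta)\Lambda_n}{\sqrt n}\ge\kappa(\delta).$$

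This completes the proof of Theorem 3. ∎

## 8. Proof of Theorem 4

Delete unreachable outputs. The capacity-achieving output $Q$ is then unique and has full support, and $d(x)\le C_W$ for all $x$. By linear independence, exactly one input $P^*$ has output $Q$. Thus $I=C_W$, the constant vector $C_W$ lies in $\mathcal A$, and $\sigma=\kappa=0$. Theorems 2 and 3, applied to the target $Q^n$, give the lower bounds.

For the upper bounds, use Lemma 3 with reference law $Q_P=(PW+Q)/2$ for words of type $P$. Let $d_P,v_P$ be the corresponding means and variances, and put $t=|P-P^*|$. Convexity of divergence, Pinsker's inequality and linear independence give

$$\langle P,d_P\rangle\le\langle P,d\rangle-\tfrac12D(PW\|Q)\le C_W-ct^2 .$$

Since $Q_P\ge Q/2$, the function $P\mapsto\langle P,v_P\rangle$ is Lipschitz, so it is at most $V+Ct$. Every word therefore has price at most

$$\Lambda_n-cnt^2+\sqrt{Cnt\ln n}\le\Lambda_n+o(\sqrt n).$$

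For the last inequality, consider $t\le n^{-1/4}$ and $t>n^{-1/4}$ separately.

Given any target $\pi W^n$, Lemma 3(a,c) applied to $\pi$ gives the divergence bound. Lemma 3(a,b) applied to $(1-\delta+\varepsilon/\sqrt n)\pi$ gives the variational bound. All estimates are uniform in $\pi$, and $\varepsilon$ is arbitrary. ∎

## 9. Both bounds in (3) can be strict

Take a binary-input, binary-output channel with distinct rows and positive entries. Take a full-support input for which $d(0)\ne d(1)$. Then $\Pi$ is a single point and $0<\tau<\sigma$. With $\beta=\sigma^2-\tau^2$, the program (2) becomes

$$\kappa(\delta)=\inf\Big\{\int_{\mathbb R}s\,d\mu:\ \mu*N(0,\beta)\le N(0,\sigma^2),\ |\mu|=1-\delta\Big\}.$$

The second-moment bound makes the feasible set weakly compact and the cost continuous, so the infimum is attained. Equality on the left of (3) would force $\mu*N(0,\beta)$ to be a Gaussian cut off at a point. This is impossible because its density is continuous.

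For the right side, let $\mu_0=N(0,\tau^2)$, with density $f_0$ and $(1-\delta)$-quantile $t$. Let $k_s$ be the density of $N(s,\beta)$. For every $z$, the function $F(s)=f_0(s)k_s(z)$ satisfies $(\ln F)''=-1/\tau^2-1/\beta$. Hence, for large $R$,

$$F(t-1)\le e^{CR}\big(F(s_1)+F(s_2)\big)\qquad\text{for } s_1\in[-R-1,-R],\ s_2\in[t,t+1],$$

uniformly in $z$. Integrating over $s_1$ and $s_2$ gives

$$e^{-C'R}k_{t-1}\le\int_{[-R-1,-R]\cup[t,t+1]}k_s\,d\mu_0(s).$$

Start from $\mu_0$ restricted to $(-\infty,t]$, whose cost is the right side of (3). Delete $[-R-1,-R]$ and add an atom of mass $e^{-C'R}$ at $t-1$. Restore the total mass by removing mass from $[t-\frac12,t]$. The last display shows that the result is admissible. Its cost has fallen by at least $\frac12e^{-C'R}-O(e^{-cR^2})$, which is positive for large $R$. So the right inequality in (3) is also strict.
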